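\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\init}{init}

\begin{document}
\pagestyle{plain}
\title{Ferrers degenerations and the universality of multiplicities of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that computing the Hilbert--Samuel multiplicity of a point on a Schubert variety in the complete flag variety is equivalent, in polynomial time, to counting the complex solutions of an arbitrary system of integer polynomial equations. The degree of any polynomial map, and the Euler characteristic of any affine variety, given by integer polynomials, is an explicit linear combination of polynomially many Schubert multiplicities. Hence a combinatorial rule for these multiplicities, with signs and an explicit denominator allowed, exists if and only if all such enumerative problems have one. The proof expresses the multidegrees of certain degenerations of matrix Schubert varieties as multiplicities, and then specializes these multidegrees to count configurations with prescribed cross-ratios.
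\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X_w\subseteq GL_n/B$ be the Schubert variety of $w\in S_n$, and let $e_v\in X_w$ be a torus fixed point. The {\bf multiplicity} $\mult_{e_v}(X_w)$ is the degree of the projectivized tangent cone at $e_v$. A longstanding problem asks for a combinatorial rule that gives this number in terms of $v$ and $w$; see \cite{LY, WY3, SY}. L.~Li and A.~Yong \cite{LY} found one for $3412$-avoiding $w$. There the multiplicity counts flagged tableaux and equals a determinant. They also proposed a route to the general case through Gr\"obner degeneration.

This paper determines how hard the general case is. Let $f$ be any system of $s$ polynomial equations in $s$ unknowns, with integer coefficients and possibly with generic parameters, that has a finite number $\sol(f)$ of solutions. We construct, in polynomial time, an identity
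\begin{equation}\label{eq:main}
c\cdot \sol(f)=\sum_k \gamma_k\,\mult_{e_{v_k}}(X_{w_k})
\end{equation}
with explicit integers $c>0$ and $\gamma_k$. Conversely, every Schubert multiplicity is a difference of two numbers $\sol(f)$. It follows that the multiplicity problem is complete for the class $\mathsf{FP}^{\mathsf{GCC}}$ of P.~B\"urgisser and F.~Cucker \cite{BC}, which measures the difficulty of counting complex solutions of polynomial systems.

This has two consequences for the search for formulae. First, multiplicity is $\#\mathsf P$-hard, so no efficiently computable determinant covers all $w$ unless $\mathsf{FP}=\#\mathsf P$. Second, any rule by tableaux, pipe dreams or similar objects would give, through \eqref{eq:main}, a signed rule for \emph{every} $\sol(f)$. No such rule is known, and it would improve the known complexity bounds for solving polynomial systems. We do not prove that a rule is impossible. We prove that finding a signed rule for Schubert multiplicities is the same problem as finding one for all of these counts.

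The proof rests on the multidegree of a degeneration of a matrix Schubert variety, in which the entries of a shuffled Ferrers shape are scaled to zero. This multidegree is a polynomial in row and column weights. At increasing positive weights its value is a Schubert multiplicity. For a suitable matrix Schubert variety, its value at certain weights of mixed sign counts matrices with prescribed cross-ratios. These counts encode all polynomial systems, and interpolation connects the two kinds of values.

\subsection{Some related work}
Multiplicity formulae for Grassmannians are due to V.~Lakshmibai and J.~Weyman \cite{LW}, J.~Rosenthal and A.~Zelevinsky \cite{RZ}, and C.~Krattenthaler \cite{Kr}, among others. A.~Woo and A.~Yong \cite{WY2} treat pairs whose Kazhdan--Lusztig ideal is homogeneous. D.~Anderson, T.~Ikeda, M.~Jeon and R.~Kawago \cite{AIJK} extend \cite{LY} to the classical types. For arbitrary $v$ and $w$, A.~Stelzer and A.~Yong \cite{SY} produce a set of the right cardinality from a Gr\"obner basis computation. We know of no earlier hardness result for Schubert multiplicities.

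B\"urgisser and Cucker \cite{BC} proved that computing the degree of a variety is $\mathsf{FP}^{\mathsf{GCC}}$-complete. With M.~Lotz \cite{BCL} they proved the same for the Euler characteristic. Those problems take arbitrary equations as input, whereas ours takes two permutations. R.~Andrews, A.~Garg and \'E.~Schost \cite{AGS} recently showed that solutions can be counted with an oracle in the counting hierarchy. Our use of $\#\mathsf P$ to formalize ``combinatorial rule'' follows I.~Pak \cite{Pak}.

Several of our tools are borrowed. Multidegrees of degenerations of matrix Schubert varieties go back to A.~Knutson and E.~Miller \cite{KM}. Our networks turn conditions on matrix products into Schubert conditions, as Zelevinsky's map \cite{Z} does. We encode arithmetic by von Staudt's incidence constructions, which underlie the universality theorems of N.~Mn\"ev \cite{Mnev} and R.~Vakil \cite{Vakil}. Those theorems concern singularity types. They have no direct analogue for Schubert varieties, which are normal and Cohen--Macaulay.

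\subsection{Organization and summary of results}
Section~2 fixes notation. Section~3 introduces Ferrers degenerations and relates them to multiplicity (Theorem~\ref{thm:network}). Section~4 states the link between multiplicities and cross-ratios (Theorem~\ref{thm:cross}) and that between cross-ratios and polynomial systems (Theorem~\ref{thm:encode}). Section~5 states the main result (Theorem~\ref{thm:main}) and its corollaries. The proofs are in Section~6, and Section~7 poses some problems.

\section{Preliminaries}

We work over $\C$. Permutations are given in one-line notation.

\subsection{Kazhdan--Lusztig varieties}
Let $B\subseteq GL_n$ be the upper triangular group, and let $U$ and $U_-$ be the upper and lower unitriangular groups. A {\bf rank condition} is an upper bound on the rank of a southwest submatrix. The {\bf matrix Schubert variety} $\oX_w$ is the closure of $BwB$ in the space $M_n$ of $n\times n$ matrices. It is cut out by rank conditions \cite{F1}. We write $y_{ij}$ for the entry in row $i$ from the bottom and column $j$ from the left.

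Call the $1$'s of the permutation matrix $v$ its {\bf dots}. For dots $a$ and $b$, let $(a,b)$ denote the position in the column of $a$ and the row of $b$. There is an {\bf arrow} $a\to b$ if $a$ is strictly northwest of $b$. The affine space $\Omega_v=U_-v\cap vU_-$ consists of the matrices with $1$'s at the dots, a free entry $z(a,b)$ for each arrow, and $0$'s elsewhere. It meets $BwB$ exactly when $v\le w$. In that case the {\bf Kazhdan--Lusztig variety} $\cN_{v,w}=\oX_w\cap\Omega_v$ is irreducible and contains the origin, where its multiplicity is $\mult_{e_v}(X_w)$; see \cite{WY1} and \cite[Section~2]{LY}.

\begin{lemma}\label{lem:recognize}
Let $\cN\subseteq\Omega_v$ be a nonempty set cut out by a list of rank conditions. Every irreducible component of $\cN$ contains the origin. If $\cN$ is irreducible, then $\cN=\cN_{v,w}$ for a permutation $w$ that can be computed in polynomial time.
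\end{lemma}

\begin{proof}
Let $S$ be the set of $w'\ge v$ whose matrices satisfy the conditions. Southwest ranks are constant on $Bw'B$, so $\cN=\bigcup_{w'\in S}\cN_{v,w'}$. This proves the first claim. If $\cN$ is irreducible, it equals some $\cN_{v,w}$, and then $S=[v,w]$. Starting at $v$, apply transpositions that increase the length and stay in $S$. This ends at $w$ within $\binom n2$ steps.
\end{proof}

\subsection{Multidegrees}
Let a torus act diagonally on a vector space $V$, and let $Y\subseteq V$ be a stable closed subscheme of pure codimension $r$. The {\bf multidegree} $[Y]$ is the class of $Y$ in the equivariant Chow ring of $V$. Restriction to any fixed point identifies it with a homogeneous integer polynomial of degree $r$ on the Lie algebra of the torus. The weights need not be positive. We use the following standard facts \cite{EG, MS}.
\begin{itemize}
\item[(M1)] $[Y]$ is additive over components, counted with multiplicity. It commutes with restriction along a homomorphism of tori, and with equivariant flat pullback.
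\item[(M2)] If $Y$ is a complete intersection of weight vectors, then $[Y]$ is the product of their weights.
\item[(M3)] If $V=V_0\times V'$ and $Y\to V_0$ is flat over a neighborhood of a fixed point $p\in V_0$, then $[Y]$ is the multidegree of the fiber $Y_p\subseteq V'$.
\item[(M4)] If the torus is $\C^*$, with positive weights $\omega_e$, then the Hilbert series of $Y$ is
$\big([Y](1-q)^r+O((1-q)^{r+1})\big)/\prod_e(1-q^{\omega_e})$.
\end{itemize}
For $\C^*$ we identify $[Y]$ with its integer coefficient.

\subsection{Enumerative problems}
An {\bf enumerative problem} $f$ is a list of polynomials $f_1,\dots,f_s\in\Z[x_1,\dots,x_s,u_1,\dots,u_r]$ that have finitely many common zeros $x\in\C^s$ for general $u\in\C^r$. We allow $r=0$. The polynomials are given by a straight-line program, which starts from $1$ and the variables and uses $+$, $-$ and $\times$. Let $\sol(f)$ be the number of zeros for general $u$, counted with multiplicity.

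The {\bf degree} of a rational map from an irreducible $d$-dimensional variety to $\C^d$ is the size of a general fiber. It is $0$ if the map is not dominant. For example, the degree of a polynomial map $g:\C^s\to\C^s$ over $\Z$ is $\sol(g(x)-u)$.

\section{Ferrers degenerations and multiplicity}

\subsection{Ferrers degenerations}
Let $V$ have coordinates $y_e$, let $Y\subseteq V$ be a torus stable irreducible variety, and let $F$ be a set of indices. Put $\epsilon_e=1$ for $e\in F$ and $\epsilon_e=0$ otherwise. Define
\[
\Gamma_F(Y)=\overline{\{(z,t): t\ne0,\ (t^{\epsilon_e}z_e)_e\in Y\}}\subseteq V\times\C .
\]
This irreducible variety is stable under one more factor $\C^*$, with
\[
\wt(z_e)=\wt(y_e)+\epsilon_e\hbar,\qquad \wt(t)=-\hbar .
\]
Let $\cC_F(Y)=[\Gamma_F(Y)]$. By (M3), this is also the multidegree of the fiber at $t=0$. That fiber is defined by the forms of lowest degree, in the variables of $F$, of the equations of $Y$.

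On $M_n$ we use the weights $\wt(y_{ij})=\alpha_j+\beta_i$. Call $F$ a {\bf shuffled Ferrers shape} if
\[
F=\{(i,j):\varphi_j>\psi_i\}
\]
for $2n$ distinct numbers $\varphi_j,\psi_i\in(0,1)$. We may take these to be multiples of $1/(2n+1)$. For $\sigma\in S_n$ we obtain an integer polynomial $\cC_F(\oX_\sigma;\alpha,\beta,\hbar)$ of degree at most $n^2$.

\begin{proposition}\label{prop:slice}
Let $\pi\le\sigma$, and let $\theta$ and $\xi$ be integer valued functions on the dots of $\pi$. Let $F$ be the shuffled Ferrers shape of positions $(a,b)$ with $\theta(a)>\theta(b)$. Give position $(a,b)$ the weight $\xi(b)-\xi(a)$. At these weights,
\[
\cC_F(\oX_\sigma)=\cC_F(\cN_{\pi,\sigma}),
\]
where the right side is computed inside $\Omega_\pi$.
\end{proposition}

\begin{proof}
The diagonal torus $T$ acts on $M_n$ by $g\mapsto sg(\pi^{-1}s^{-1}\pi)$, and $\theta$ and $\xi$ are cocharacters of $T$. The positions in $F$ are those of negative $\theta$-weight. For an affine $T$-variety $Z$, let $R(Z)\subseteq\C[Z][t^{\pm1}]$ be generated by $\C[Z]$, by $t$, and by all $h/t$ with $h$ of negative $\theta$-weight. The ambient spaces of $\Gamma_F(\oX_\sigma)$ and $\Gamma_F(\cN_{\pi,\sigma})$ are $\operatorname{Spec}R(M_n)$ and $\operatorname{Spec}R(\Omega_\pi)$.

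The set $O=\pi U_-B$ is where the leading principal minors of $\pi^{-1}g$ are nonzero. These minors are $T$-invariant. So $\operatorname{Spec}R(O)$ is open in $\operatorname{Spec}R(M_n)$, and it contains the fixed point $(z,t)=(\pi,0)$. Multiplication gives a $T$-equivariant isomorphism
\[
(U\cap\pi U_-\pi^{-1})\times\Omega_\pi\times B\longrightarrow O,
\]
under which $\oX_\sigma\cap O$ is the preimage of $\cN_{\pi,\sigma}$. The outer factors have coordinates that are weight vectors, and the inverted coordinates have weight zero. Hence $R(O)$ is obtained from $R(\Omega_\pi)$ by adjoining variables and inverting some of them.

The resulting flat projection pulls $\Gamma_F(\cN_{\pi,\sigma})$ back to a reduced irreducible variety. This variety agrees with $\Gamma_F(\oX_\sigma)\cap\operatorname{Spec}R(O)$ where $t\neq0$, and hence everywhere. Apply (M1) and restrict to $(\pi,0)$.
\end{proof}

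\subsection{The network theorem}\label{sec:network}
Fix $\sigma\in S_n$, a shuffled Ferrers shape $F$, and integers
\[
0<\alpha_1<\dots<\alpha_n,\qquad 0<\beta_1<\dots<\beta_n.
\]
Set $\omega_{ij}=\alpha_j+\beta_i+\epsilon_{ij}$. We place nodes on the real line. The {\bf source} $s_j$ goes at $-\alpha_j-\varphi_j$, and the {\bf sink} $r_i$ goes at $\beta_i-\psi_i$. The distance between them rounds up to $\omega_{ij}$.

For each $(i,j)$, add two {\bf private paths} from $s_j$ to $r_i$. Each has its own $\omega_{ij}-1$ {\bf internal} nodes, equally spaced. List all nodes by increasing position, breaking ties arbitrarily. Now define a permutation matrix $v$ with one dot for each node:
\begin{itemize}
\item from left to right, the columns belong to the sources and internal nodes in list order, followed by $r_n,\dots,r_1$;
\item from top to bottom, the rows belong to $s_1,\dots,s_n$, followed by the internal nodes and sinks in list order.
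\end{itemize}
Then $a\to b$ exactly when $a$ precedes $b$ in the list, $a$ is not a sink, and $b$ is not a source.

\begin{theorem}\label{thm:network}
There is a permutation $w\ge v$, computable in time polynomial in the number of nodes, such that
\[
\mult_{e_v}(X_w)=\cC_F(\oX_\sigma;\alpha,\beta,1).
\]
\end{theorem}

\begin{example}
Let $\oX_\sigma\subseteq M_3$ be the hypersurface $y_{11}y_{22}=y_{12}y_{21}$, and let $F=\{(i,j):j\le i\}$. Then $\Gamma_F(\oX_\sigma)$ is given by $tz_{11}z_{22}=z_{12}z_{21}$, so
$\cC_F=\alpha_1+\alpha_2+\beta_1+\beta_2+\hbar$. The variety $\cN_{v,w}$ is a hypersurface $M_{11}M_{22}=M_{12}M_{21}$, where $M_{ij}$ is a sum over paths and vanishes to order $\omega_{ij}$. Its multiplicity is $\omega_{12}+\omega_{21}$, as the theorem predicts.\qed
\end{example}

\section{The cross-ratio theorems}

Fix the size of a rectangular matrix and a southwest block in it. Let $\mathcal Y$ be the variety of matrices $Z$ with all entries nonzero and with this block of rank at most $3$, modulo the scaling of rows and columns. It is irreducible; let $d$ be its dimension. Two distinct rows $a,a'$ and two distinct columns $b,b'$ define the {\bf cross-ratio}
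\[
Z_{ab}Z_{a'b'}/(Z_{ab'}Z_{a'b}),
\]
which is a function on $\mathcal Y$. A {\bf cross-ratio problem} is a list of $d\geq2$ cross-ratios that together involve every row and every column. Its {\bf degree} is the degree of the resulting map $\mathcal Y\to\C^d$. Define the positive integer
\[
c_d=\frac1d\prod_{s=1}^{d-1}\big(s(s+1)\big)^{4(d-s)}.
\]

\begin{theorem}\label{thm:cross}
Consider a cross-ratio problem with $d$ cross-ratios and degree $D$. For each integer $m>d$ one can construct permutations $v_m\le w_m$, in time polynomial in $d$ and $m$, with the following property. There is a polynomial $P$ with integer coefficients, of degree at most $16d^2$, such that
\[
\mult_{e_{v_m}}(X_{w_m})=P(m)\ \text{ for all } m>d,\qquad\text{and}\qquad P(0)=c_d\,D .
\]
\end{theorem}

The finite difference of $P$ of order $E=16d^2+1$ and step $d+1$ vanishes. Therefore
\begin{equation}\label{eq:interpolate}
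c_d\,D=\sum_{k=1}^{E}(-1)^{k-1}\binom Ek P\big(k(d+1)\big),
\end{equation}
and every value of $P$ on the right is a Schubert multiplicity.

\begin{theorem}\label{thm:encode}
From an enumerative problem $f$ one can construct, in polynomial time, two cross-ratio problems whose degrees satisfy $D'-D''=\sol(f)$.
\end{theorem}

\section{Universality and combinatorial rules for multiplicity}

The following is the main result of the paper.

\begin{theorem}\label{thm:main}
There are polynomial time algorithms for the following two tasks.
\begin{itemize}
\item[(I)] Given an enumerative problem $f$, produce an integer $c>0$, integers $\gamma_k$ and permutations $v_k\le w_k$ such that
\[
c\cdot\sol(f)=\sum_k\gamma_k\,\mult_{e_{v_k}}(X_{w_k}).
\]
\item[(II)] Given $v\le w$, produce enumerative problems $f$ and $f'$ such that
\[
\mult_{e_v}(X_w)=\sol(f)-\sol(f').
\]
\end{itemize}
\end{theorem}

Let $\#\mathrm{HN}$ be the problem of counting the distinct complex zeros of an arbitrary finite set of integer polynomials, with answer $\infty$ allowed. The class $\mathsf{FP}^{\mathsf{GCC}}$ consists of the functions computable in polynomial time with an oracle for $\#\mathrm{HN}$. For affine algebraic sets given by integer polynomials, computing the degree \cite{BC} and computing the topological Euler characteristic \cite{BCL} are each complete for this class under polynomial time Turing reductions.

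\begin{corollary}\label{cor:complete}
Theorem~\ref{thm:main}{\rm (I)} also holds with $\sol(f)$ replaced by the Euler characteristic of an affine algebraic set given by integer polynomials. Computing $\mult_{e_v}(X_w)$ is $\mathsf{FP}^{\mathsf{GCC}}$-complete under polynomial time Turing reductions. In particular, it is $\#\mathsf P$-hard.
\end{corollary}

A function has a {\bf positive rule} if it lies in $\#\mathsf P$, that is, if it counts objects of polynomial size that can be recognized in polynomial time. Tableau and pipe dream rules are of this kind. Say that a function has a {\bf signed rule} if on valid inputs it equals $(g_+-g_-)/c$, where $g_\pm\in\#\mathsf P$ and $c$ is a positive integer computable in polynomial time. Every positive rule is a signed rule.

\begin{corollary}\label{cor:rule}
Schubert multiplicities have a signed rule if and only if $\sol$ has one. If they do, then $\#\mathrm{HN}\in\mathsf{FP}^{\#\mathsf P}$, and deciding whether a straight-line program computes a polynomial of degree at most $k$ is in $\mathsf{PP}$.
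\end{corollary}

Both conclusions go beyond the best bounds that we know in the literature. These are an oracle in the counting hierarchy for the first problem \cite{AGS}, and $\mathsf{coRP}^{\mathsf{PP}}$ for the second \cite{KP}.

\section{Proofs of the main theorems}

\subsection{Networks; proof of Theorem~\ref{thm:network}}
We need a standard lemma; cf.~\cite{VV}. Give positive weights to the coordinates of an affine space, and work in its local ring at the origin. Write $\init$ for forms of lowest weight.

\begin{lemma}\label{lem:init}
If $\init g_1,\dots,\init g_r$ is a regular sequence modulo $\init J$, then $g_1,\dots,g_r$ is a regular sequence modulo $J$, and
\[
\init\big(J+\langle g_1,\dots,g_r\rangle\big)=\init J+\langle\init g_1,\dots,\init g_r\rangle .
\]
\end{lemma}

\begin{proof}
By induction we may take $r=1$. By Krull's intersection theorem, any $h\notin J$ can be changed modulo $J$ so that $\init h\notin\init J$. Then $\init(g_1h)=\init g_1\cdot\init h\notin\init J$. Thus $g_1h\notin J$, and the lowest form of $g_1h$ cannot cancel against that of an element of $J$. Both claims follow.
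\end{proof}

\noindent\emph{The rank conditions.}
Call an arrow $a\to b$ {\bf long} if the positions of $a$ and $b$ differ by more than $1$, and {\bf short} otherwise. If $a\to b$ is long, then every position weakly southwest of $(a,b)$ also belongs to a long arrow. So the vanishing of all long variables is a list of rank conditions. Impose them, and define
\[
M_{ij}=\sum(-1)^{l-1}z(a_0,a_1)z(a_1,a_2)\cdots z(a_{l-1},a_l),
\]
summed over all paths $s_j=a_0\to\dots\to a_l=r_i$ of short arrows. Consider the submatrix whose rows belong to internal nodes and sinks, and whose columns belong to sources and internal nodes. Its internal block is unitriangular, and $M$ is the Schur complement of that block.

Delete the top $q$ rows and the rightmost $p$ columns of the full matrix. Each remaining row of a source, and each remaining column of a sink, has a single nonzero entry. Pivoting on these entries and on the internal block shows that this southwest submatrix has rank
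\[
\#\{\text{internal nodes}\}+(n-p)+(n-q)+\operatorname{rank}\,(M_{ij})_{i\le p,\,j\le q}.
\]
Therefore the set $\cN\subseteq\Omega_v$ where the long variables vanish and $M\in\oX_\sigma$ is cut out by rank conditions. It contains the origin.

\smallskip\noindent\emph{Irreducibility.}
Let $J$ be the ideal of $\oX_\sigma$ in the variables $y$, and let $z$ denote the short variables. Let $R$ be the localization at the origin of
\[
\C[y,z]\big/\big(J+\langle M_{ij}-y_{ij}\rangle\big).
\]
Every path in $M_{ij}$ has at least $\omega_{ij}$ arrows. Let $M^0_{ij}$ be the part of degree $\omega_{ij}$, and let $h_{ij}$ be the contribution of the two private paths.

Give weight $1$ to the arrows of private paths and weight $2$ to the other short arrows. Give all $y_{ij}$ one common weight, larger than every $\omega_{ij}$. A path from a source to a sink that uses only arrows of private paths is itself a private path. Hence $h_{ij}$ is the lowest form of both $M_{ij}-y_{ij}$ and $M^0_{ij}-y_{ij}$.

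Up to sign, $h_{ij}$ is a sum of two squarefree monomials in disjoint variables, so it is irreducible. Different $h_{ij}$ use disjoint variables. Also $\init J=J$, since $\oX_\sigma$ is a cone. By Lemma~\ref{lem:init}, the associated graded ring of $R$ is
\[
\C[y]/J\ \otimes\ \C[z]/\langle h_{ij}\rangle .
\]
This is a tensor product of domains over $\C$, so it is a domain, and therefore so is $R$. By Lemma~\ref{lem:recognize}, $\cN$ is irreducible and equals $\cN_{v,w}$ for a $w$ computable in polynomial time. Since $R$ is reduced, it is the local ring of $\cN_{v,w}$ at the origin.

\smallskip\noindent\emph{The multiplicity.}
Let $J_\omega$ be the ideal of lowest forms of $J$ for the weights $\omega_{ij}$. As $J$ is homogeneous for the row and column gradings, so is $J_\omega$, and $J_\omega$ defines the fiber of $\Gamma_F(\oX_\sigma)$ at $t=0$. Apply Lemma~\ref{lem:init} to $J_\omega$ with the weights of the previous step. It shows that the $M^0_{ij}-y_{ij}$ form a regular sequence modulo $J_\omega$.

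Now give every $z$ weight $1$ and give $y_{ij}$ weight $\omega_{ij}$. In $R$ we have $y_{ij}=M_{ij}\in\mathfrak m^{\omega_{ij}}$, so these weights induce the $\mathfrak m$-adic filtration. A third use of Lemma~\ref{lem:init} gives
\[
\operatorname{gr}_{\mathfrak m}R=\C[y,z]\big/\big(J_\omega+\langle M^0_{ij}-y_{ij}\rangle\big).
\]
The Hilbert series of this ring is
\[
\operatorname{Hilb}(\C[y]/J_\omega;q)\cdot\frac{\prod_{i,j}(1-q^{\omega_{ij}})}{(1-q)^{\#\{\text{short arrows}\}}}.
\]
By (M4), the multiplicity of $R$ is $\cC_F(\oX_\sigma;\alpha,\beta,1)$.\qed

\subsection{Specializing the multidegree; proof of Theorem~\ref{thm:cross}}
For each $k=1,\dots,d$, make fresh copies of the two rows and two columns in the $k$-th cross-ratio, and label these copies by $k$. They index the rows and columns of a $2d\times2d$ matrix $W$. For a row or column $i$ of $W$, write $k(i)$ for its label and $\bar\imath$ for the original that it copies. Order the rows and columns so that copies of the same original are consecutive and the copies from the distinguished block form a southwest block. Let $\cN$ be the set of matrices
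\begin{equation}\label{eq:W}
W_{ij}=\lambda_i\mu_jZ_{\bar\imath\bar\jmath},
\end{equation}
where $\lambda_i,\mu_j\in\C$ and $Z$ is any matrix whose distinguished block has rank at most $3$. This set is irreducible.

\smallskip\noindent\emph{$\cN$ is a Kazhdan--Lusztig variety.}
A matrix lies in $\cN$ if and only if the copies of each row have rank at most $1$, the copies of each column have rank at most $1$, and the southwest block has rank at most $3$. Indeed, the first two conditions give a factorization \eqref{eq:W} in which neither $\lambda$ nor $\mu$ vanishes on a whole group of copies. The blocks of $W$ and $Z$ then have equal rank.

Let $A$ be the $2d\times2d$ antidiagonal permutation matrix, and let $\pi\in S_{4d}$ be the block diagonal matrix with two blocks $A$. Then
\[
\Omega_\pi=\left\{\begin{pmatrix}A&0\\W&A\end{pmatrix}\right\}.
\]
For $0\le p<q\le 2d$, the southwest submatrix with $2d+p$ rows and $q$ columns has rank $p$ plus the rank of columns $p+1,\dots,q$ of $W$. The transposed statement also holds. So $\cN$ is cut out by rank conditions, and Lemma~\ref{lem:recognize} computes $\sigma\in S_{4d}$ with $\cN=\cN_{\pi,\sigma}$.

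\smallskip\noindent\emph{The polynomial $P$.}
Define $\theta$ and $\xi$ on the dots of $\pi$ as follows.
\[
\begin{array}{lll}
\text{dot above column $j$ of $W$:}&\theta=1-2k(j),&\xi=k(j);\\
\text{dot to the right of row $i$ of $W$:}&\theta=-2k(i),&\xi=k(i)-1.
\end{array}
\]
Let $F$ be the shape of Proposition~\ref{prop:slice}. For $1\le i,j\le 4d$, put
\[
\alpha_j=mj-\xi(\text{dot in column }j),\qquad
\beta_i=mi+\xi(\text{dot in row }i),
\]
and let $P(m)=\cC_F(\oX_\sigma;\alpha,\beta,1)$. This is an integer polynomial in $m$ of degree at most $16d^2$. Since $0\le\xi\le d$, both sequences are positive and increasing when $m>d$. Theorem~\ref{thm:network} then supplies $v_m\le w_m$ with multiplicity $P(m)$.

\smallskip\noindent\emph{The value $P(0)$.}
By Proposition~\ref{prop:slice}, $P(0)$ is the multidegree of $\Gamma=\Gamma_F(\cN)$ for an action of $\C^*$. The entry $W_{ij}$ lies in $F$ exactly when $k(i)\ge k(j)$. So the weights of this action are
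\[
\wt(t)=-1,\qquad
\wt(z_{ij})=\begin{cases}k(i)-k(j)&\text{if }k(i)\ge k(j),\\ k(i)-k(j)-1&\text{if }k(i)<k(j).\end{cases}
\]
The coordinates of weight zero form the $d$ blocks of size $2\times2$ where $k(i)=k(j)$. Fix general values for them. By generic flatness and (M3), $P(0)$ is the multidegree of the corresponding fiber of $\Gamma$.

Let $\Gamma^\circ\subseteq\Gamma$ be the dense open set where all coordinates are nonzero. Since $\Gamma$ is irreducible and the characteristic is zero, a general fiber is reduced and each of its components meets $\Gamma^\circ$. A point of $\Gamma^\circ$ determines a point $Z\in\mathcal Y$ by \eqref{eq:W}. The $k$-th cross-ratio of $Z$ is the cross-ratio of the $k$-th block of weight zero. Thus exactly $D$ points $Z$ occur in our fiber.

Fix one of them. The $k$-th block determines the $\lambda_i$ and $\mu_j$ with label $k$ up to one scalar $\tau_k\in\C^*$:
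\[
\lambda_i=t\,\tau_{k(i)}\lambda_i^0,\qquad \mu_j=\tau_{k(j)}^{-1}\mu_j^0 .
\]
Here $\lambda_i^0,\mu_j^0$ are nonzero constants, while $t$ and the $\tau_k$ are free. Put $x_k=\tau_{k+1}/\tau_k$ for $k<d$, and $x_d=t\tau_1/\tau_d$. The points of $\Gamma^\circ$ in the fiber that lie over $Z$ are then
\[
t=x_1\cdots x_d,\qquad z_{ij}=\kappa_{ij}\,x_{k(j)}x_{k(j)+1}\cdots x_{k(i)-1}\quad (k(i)\ne k(j)),
\]
for $x\in(\C^*)^d$. The indices run cyclically modulo $d$, and the $\kappa_{ij}$ are nonzero constants.

Each $x_k$ is a constant multiple of a coordinate. Hence the closure of this set is the graph of a polynomial map on $\C^d$. We have $\wt(x_k)=1$ for $k<d$ and $\wt(x_d)=-d$. By (M2), the multidegree of the graph is the product of all nonzero weights divided by $\prod_k\wt(x_k)$. This equals
\[
\frac{-\prod_{s=1}^{d-1}\big(s^4(-s-1)^4\big)^{d-s}}{-d}=c_d .
\]
There are $D$ such components, so $P(0)=c_dD$.\qed

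\subsection{Encoding equations; proof of Theorem~\ref{thm:encode}}
A cross-ratio problem prescribes only general values, whereas an incidence prescribes the value zero. We first write $f$ in terms of incidences. We then perturb the incidences along a curve and recover $\sol(f)$ from the degrees of two functions on that curve.

\smallskip\noindent\emph{Step 1: incidences.}
Introduce an unknown for each node of the program, and unknowns holding $0$, $1$ and each parameter. This gives a system with the same solution scheme and with as many equations as unknowns. The equations $z=0$, $z=1$ and $z=u_j$ each occur once, for distinct unknowns $z$. Every other equation can be written as a {\bf gate} $z=z'+z''z'''$.

We use vectors $p=(\cdot,\cdot,\cdot)$ and covectors $\ell=[\cdot,\cdot,\cdot]$ of $\C^3$, and call $\langle p,\ell\rangle$ a {\bf bracket}. The vectors $e_0,e_1,e_2$ are the fixed standard basis. All other vectors and covectors are unknowns, on which we impose conditions of the form ``bracket $=$ constant''.

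Begin with the covectors $e_0^*,e_1^*,e_2^*$, $\ell'=[-1,1,0]$ and $\ell''=[0,-1,1]$, each specified by its three brackets with the $e_i$. For each unknown $z$, add the first seven items of the table below. For each gate $g$, given by $z=z'+z''z'''$, add the last two.
\[
\begin{array}{c|c|c|c}
\text{item}&\text{bracket $1$ with}&\text{bracket $0$ with}&\text{resulting value}\\ \hline
\ell^1_z&e_1&e_2&[-z,1,0]\\
p^1_z&e_0^*&\ell^1_z,\ \ell''&(1,z,z)\\
\ell^2_z&e_2&e_1,\ p^1_z&[-z,0,1]\\
p^2_z&e_0^*&e_1^*,\ \ell^2_z&(1,0,z)\\
p^3_z&e_0^*&\ell',\ \ell^2_z&(1,1,z)\\
\ell^3_z&e_2&e_0,\ p^3_z&[0,-z,1]\\
p^4_z&e_1^*&e_0^*,\ \ell^3_z&(0,1,z)\\ \hline
p_g&e_0^*&\ell^1_{z'''},\ \ell^2_z&(1,z''',z)\\
\ell_g&e_2&p^2_{z'},\ p^4_{z''}&[-z',-z'',1]
\end{array}
\]
The first line leaves one coordinate free, and that coordinate defines $z$. Every other line is a linear system of determinant $\pm1$ for the new item. Finally, impose one condition for each equation:
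\[
\langle e_0,\ell^1_z\rangle=0,\qquad \langle p^1_z,\ell'\rangle=0,\qquad \langle e_0,\ell^1_z\rangle=-u_j,\qquad \langle p_g,\ell_g\rangle=0
\]
for $z=0$, $z=1$, $z=u_j$ and the gate $g$, respectively.

Let $\C^N$ be the space of all unknown vectors and covectors. We have imposed $N$ conditions, on distinct brackets $Z_e$, and they define the solution scheme of $f$. Let $E_0$ index the brackets set to zero, and let $E_1$ index the other prescribed brackets.

The brackets set to $\pm1$ are the edges of a tree on the vectors and covectors. Their values can therefore be changed to arbitrary nonzero numbers by rescaling the vectors and covectors, followed by a diagonal change of basis that restores the $e_i$. This only rescales the $u_j$. So for general constants $\kappa_e$, the scheme
\[
S=\{Z_e=0\ (e\in E_0),\quad Z_e=\kappa_e\ (e\in E_1)\}
\]
is finite of length $\sol(f)$.

\smallskip\noindent\emph{Step 2: monomial maps.}
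Let $\delta=\langle e_0,e_1^*\rangle$, which is one of the brackets in $E_0$. Let $\Psi$ be the list of the $N-1$ Laurent monomials $Z_e/\delta$, for the other $e\in E_0$, and $Z_e$, for $e\in E_1$. For general $\kappa$, consider
\[
C=\{Z_e=\kappa_e\delta\ (e\in E_0,\ Z_e\neq\delta),\quad Z_e=\kappa_e\ (e\in E_1)\}\subseteq\C^N .
\]
Every component of $C$ has dimension at least $1$. The part where $\delta\ne0$ is a general fiber of $\Psi$, and the part where $\delta=0$ is $S$. Thus $C$ is a reduced complete intersection curve, possibly empty, and $\delta$ vanishes on none of its components. Let $\widetilde C$ be its smooth complete model. Then
\begin{equation}\label{eq:length}
\sol(f)=\sum\ord_x\delta,
\end{equation}
summed over the zeros $x\in\widetilde C$ of $\delta$ at which all coordinates are regular.

We construct a monomial that singles out these zeros. Add three unknown covectors $h_0,h_1,h_2$ and one unknown vector $q$. Append the twelve brackets $\langle e_i,h_j\rangle$ and $\langle q,h_j\rangle$ to $\Psi$. The general fiber is the same curve, on which $h_0$ and $q$ are now general constants, independent of $\kappa$. Let $\rho$ be the number of vectors in Step~1, including the $e_i$, and put
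\[
L=\prod_p\langle p,h_0\rangle\ \prod_\ell\langle q,\ell\rangle^{\rho},
\]
where the products run over the vectors and covectors of Step~1.

Let $x$ be one of the finitely many zeros and poles of $\delta$ on $\widetilde C$. Write $\ord_xp$ and $\ord_x\ell$ for the least order of a coordinate. Since $h_0$ and $q$ are general,
\[
\ord_xL=\sum_p\ord_xp+\rho\sum_\ell\ord_x\ell .
\]
Each $\ell$ has a nonzero constant coordinate, so $\ord_x\ell\le0$. Each $p$ has a nonzero constant bracket with some $e_i^*$, so
\[
\ord_xp\le-\ord_xe_i^*\le-\sum_\ell\ord_x\ell .
\]
Hence $\ord_xL\le0$. If $x$ is a zero of $\delta$, then $\ord_xe_i^*=0$ for all $i$, and so every $\ord_xp\le0$. In that case $\ord_xL=0$ if and only if all coordinates are regular at $x$.

For a Laurent monomial $g$ in the brackets, the degree of the map $(\Psi,g)$ is the number of zeros of $g$ on $\widetilde C$. By B\'ezout's theorem, $\delta$ has at most $K=2^N$ zeros. Compare the zeros of $\delta L^K$ and $L^K$. They agree away from the zeros and poles of $\delta$. At those points $L^K$ has no zero, and $\delta L^K$ vanishes only at the points in \eqref{eq:length}, where its order is $\ord_x\delta$. Therefore
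\begin{equation}\label{eq:difference}
\sol(f)=\deg(\Psi,\delta L^K)-\deg(\Psi,L^K).
\end{equation}

\smallskip\noindent\emph{Step 3: cross-ratios.}
The matrix of all brackets gives a birational map from the space of vectors and covectors to the variety $\mathcal Y_0$ of matrices of that size with rank at most $3$. So each term of \eqref{eq:difference} is the degree of a map on $\mathcal Y_0$ given by Laurent monomials in the entries. By repeated squaring, these monomials are built from the entries with polynomially many products and quotients. We convert each of the two maps into a cross-ratio problem of the same degree.

Use the bracket matrix as the distinguished block, and add one row and one column, both called $*$. Scale rows and columns so that all entries of row $*$ and column $*$ are $1$, and keep this normalization as the matrix grows. For entries outside row and column $*$, the functions $Z_{ab}$, $Z_{ab}/Z_{a'b}$ and $Z_{ab}/Z_{ab'}$ are then cross-ratios.

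To multiply existing entries $Z_{ab}$ and $Z_{a'b'}$, add rows $i,i'$ and columns $j,j'$. Attach an auxiliary cross-ratio to each of five new entries:
\[
\begin{array}{c|ccccc}
\text{entry}&Z_{aj}&Z_{ij}&Z_{a'j'}&Z_{i'j'}&Z_{i'j}\\ \hline
\text{cross-ratio}\rule{0pt}{20pt}&\dfrac{Z_{aj}}{Z_{ab}}&\dfrac{Z_{ij}}{Z_{aj}}&\dfrac{Z_{a'j'}}{Z_{a'b'}}&\dfrac{Z_{i'j'}}{Z_{a'j'}}&\dfrac{Z_{i'j}Z_{ij'}}{Z_{ij}Z_{i'j'}}
\end{array}
\]
To every other new entry outside row and column $*$, attach the entry itself. Then $Z_{i'j}$ equals $Z_{ab}Z_{a'b'}$ times a monomial in the auxiliary cross-ratios. For the quotient $Z_{ab}/Z_{a'b'}$, make two changes: attach $Z_{ij'}/Z_{a'j'}$ to $Z_{ij'}$, and attach $Z_{i'j'}$ to itself.

Each new entry is its auxiliary cross-ratio times a monomial in earlier entries. So at the end $\mathcal Y$ is birational to $\mathcal Y_0$ times a torus whose coordinates are the auxiliary cross-ratios. List all auxiliary cross-ratios, together with the entry that represents each desired monomial. Once the auxiliary values are fixed, the remaining conditions assign general values to the desired monomials. Hence the degree is unchanged. The list involves every row and column, because at least one product is formed.\qed

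\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (I), apply Theorem~\ref{thm:encode}, apply \eqref{eq:interpolate} to both cross-ratio problems, and clear the two denominators.

For (II), let $X$ be the translate of $\oX_w$ by $-v$, and let $e=\dim X$. The map $GL_n\to GL_n/B$ is smooth, so $\mult_0X=\mult_{e_v}(X_w)$. Let $g$ range over $U\cap wU_-w^{-1}$ and $b$ over all upper triangular matrices. Then $(g,b)\mapsto gwb-v$ is a birational polynomial map $\Phi:\C^e\to X$.

Let $\Lambda:M_n\to\C^e$ be a general linear map, $u\in\C^e$ a general point, and $\lambda$ a general linear form on $M_n$. Treat their entries as parameters, and define
\[
f:\ \ \Lambda\Phi(x)=u,\qquad\qquad f':\ \ \Lambda\Phi(x)=0,\quad x_0\cdot\lambda\Phi(x)=1 ,
\]
where $x_0$ is one more unknown. Then $\sol(f)=\deg X$.

The general linear space $\ker\Lambda$ misses the boundary of $X$ at infinity. It meets $X\setminus\{0\}$ transversally, inside the open set over which $\Phi$ is an isomorphism. It meets the tangent cone of $X$ only at $0$, so its intersection multiplicity with $X$ at $0$ is $\mult_0X$ \cite[Section~12.4]{F2}. By B\'ezout's theorem, $\sol(f')=\deg X-\mult_0X$.
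\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Let $V$ be the zero set of $g_1,\dots,g_s$. After adding variables, we may assume that the $g_i$ have degree at most $2$. The set $\{(x,y):\sum y_ig_i(x)\ne1\}$ has Euler characteristic $\chi(V)$. Indeed, its fiber over $x$ is an affine space if $x\in V$, and is the complement of a hyperplane otherwise. This set is $\{h\ne0\}\subseteq\mathbb P^n$ for an explicit quartic form $h$.

A theorem of A.~Dimca and S.~Papadima \cite[Theorem~1]{DP} says that the gradient map $\mathbb P^i\dashrightarrow\mathbb P^i$ of a nonconstant form $h'$ has degree $(-1)^i\chi(\{h'\ne0\}\setminus H)$, where $H$ is a general hyperplane. Let $f^{(i)}$ be the problem $\nabla(h\circ A)(x)=u$, whose parameters are $u$ and a linear map $A:\C^{i+1}\to\C^{n+1}$. The gradient is cubic, so $\sol(f^{(i)})$ is three times the degree of the projective gradient map. Summing along a general flag gives
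\[
3\chi(V)=\sum_{i=0}^n(-1)^i\sol(f^{(i)}).
\]
This proves the first claim, and hardness for $\mathsf{FP}^{\mathsf{GCC}}$ follows from \cite{BCL}. One also sees $\#\mathsf P$-hardness directly. If the polynomial $g$ takes the values of a Boolean formula on $\{0,1\}^s$, then the system $x_i^2=x_i$, $x_0g(x)=1$ counts its satisfying assignments.

For membership, by Theorem~\ref{thm:main}(II) and \eqref{eq:difference} it suffices to compute the degree of a rational map $g:\C^n\dashrightarrow\C^n$ given by a straight-line program with inversions. The graph $G$ of the program has one coordinate for each node. It is an irreducible affine variety cut out by $s$ equations of degree at most $2$, where $s$ is the length of the program. Thus $\deg G\le2^s$. Put $K=2^{n+s+1}$, and obtain $G_K$ by appending the coordinates $g_i^2,g_i^4,\dots,g_i^K$.

Let $\mathcal L$ be the span of $1$ and the coordinates of $G$, and let $\mathcal L'\subseteq\mathcal L$ be the span of $1$ and the $g_i$. The span of $1$ and the coordinates of $G_K$ contains the $g_i^K$ and lies in $\mathcal L\cdot\mathcal L'^K$. The intersection index of spaces of rational functions is monotone, and is additive under products \cite{KK}. Hence
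\[
K^n\deg g\ \le\ \deg G_K\ \le\ K^n\deg g+2^{n+s}K^{n-1}.
\]
So $\deg g=\lfloor\deg G_K/K^n\rfloor$, and $\deg G_K$ is computable in $\mathsf{FP}^{\mathsf{GCC}}$ by \cite{BC}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rule}]
Signed rules are preserved by linear combinations of polynomially many values, when the inputs and rational coefficients are computable in polynomial time. Thus Theorem~\ref{thm:main} gives the equivalence. A function with a signed rule lies in $\mathsf{FP}^{\#\mathsf P}$, so the claim about $\#\mathrm{HN}$ follows from Corollary~\ref{cor:complete}.

Finally, for a polynomial $g$ consider the equation $g(xu'+u'')=u_0$ in one unknown $x$. It has $\deg g$ solutions, or none if $g$ is constant. If $\sol=(g_+-g_-)/c$, then the test $kc-g_++g_-\ge0$ is in $\mathsf{PP}$.
\end{proof}

\section{Problems and final remarks}

Every Schubert variety of type $A_{n-1}$ is also a Schubert variety of types $B_n$, $C_n$ and $D_n$. So Theorem~\ref{thm:main}(I), and the hardness that it implies, hold in each classical type.

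Our identities use subtraction, which is why Corollary~\ref{cor:rule} is an equivalence for signed rules only.

\begin{problem}
Would a positive rule for Schubert multiplicities give a positive rule for the degrees of polynomial maps?
\end{problem}

The networks of Section~\ref{sec:network} use fixed points other than $e_{id}$, and their permutations have no evident pattern restrictions. This leaves room for rules in large special cases.

\begin{problem}
Is computing $\mult_{e_{id}}(X_w)$ already $\mathsf{FP}^{\mathsf{GCC}}$-complete?
\end{problem}

\begin{problem}
For $3412$-avoiding $w$, multiplicity is computable in polynomial time by the determinant of \cite{LY}. For which other pattern classes does it have a positive rule, and for which is it $\mathsf{FP}^{\mathsf{GCC}}$-complete?
\end{problem}

\end{document}
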